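\documentclass{amsart}
\usepackage{amssymb}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{definition}
\newtheorem{pg}[thm]{}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{thm}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Rhat}{\widehat{R}}
\newcommand{\Phat}{\widehat{P}}
\newcommand{\wt}{\widetilde}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bff}{\boldsymbol{f}}
\newcommand{\bt}{\boldsymbol{t}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\pows}[2]{#1[\![#2]\!]}
\newcommand{\pref}[1]{(\ref{#1})}
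\newcommand{\pd}{\operatorname{pd}}
\newcommand{\vpd}{\operatorname{vpd}}
\newcommand{\CI}{\operatorname{CI-dim}}
\newcommand{\uCI}{\operatorname{CI^*\!-dim}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\HH}{\operatorname{H}}

\begin{document}

\title{Virtual projective dimension via Koszul extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Let $R$ be a commutative noetherian local ring. A finitely generated
  $R$-module of finite virtual projective dimension has finite complete
  intersection dimension. We show that the converse is false, even for
  artinian $R$. A deformation presents a ring as a Koszul complex; we
  describe such presentations by polynomial equations, and we construct
  rings for which the equations can be solved only after a ramified base
  change.

  The construction has further applications. It separates upper complete
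  intersection dimension from both of these invariants, and it shows that
  finiteness of virtual projective dimension does not localize. On the
  other hand, Artin approximation shows that it does localize over
  henselian quotients of excellent regular local rings containing $\QQ$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $(R,\m,k)$ be a commutative noetherian local ring with infinite
residue field and completion $\Rhat$, and let $M$ be a finitely generated
$R$-module. Much of the homological algebra of complete intersections
carries over to $M$ if there is a diagram of local homomorphisms
\begin{equation*}
  \tag{$\ast$}
  R \longrightarrow R' \longleftarrow Q
\end{equation*}
in which the first map is flat, the second is surjective with kernel
generated by a regular sequence, and $R'\otimes_R M$ has finite projective
dimension over $Q$. We study the following question: If such a diagram
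exists, is there one with $R'=\Rhat$?

The case $R'=\Rhat$ defines finiteness of the virtual projective dimension
of Avramov \cite{Av89}. The general case defines finiteness of the complete
intersection dimension of Avramov, Gasharov, and Peeva \cite{AGP}. Between
them lies Takahashi's upper complete intersection dimension \cite{Ta}, for
which $R'/\m R'$ must be regular. Thus one has
\[
  \vpd_R M<\infty \;\implies\; \uCI_R M<\infty \;\implies\; \CI_R M<\infty .
\]
Whether these conditions are equivalent is a problem as old as the complete
intersection dimension; see \cite{AGP} and the survey \cite{Av02}. A
companion problem concerns localization. Finiteness of $\CI$ is known to
localize \cite{AGP}, while for $\vpd$ the question has remained open.

Earlier examples come close to these problems without settling them.
Veliche \cite{Ve} separates most of the homological dimensions that lie
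between G-dimension and projective dimension. There are exact zero-divisors
$x$ for which $R/(x)$ has infinite complete intersection dimension
\cite{AHS}. An example of Dupont, discussed in \cite{BGP}, has a central
element of degree $2$ in its homotopy Lie algebra that comes from no
deformation. What is needed here is a module for which a diagram $(\ast)$
does exist but cannot be brought down to $\Rhat$. Betti numbers and
vanishing of cohomology do not detect this, as they are preserved by flat
base change.

We work instead with equations. Christensen and Sather-Wagstaff \cite{CSW}
express by a finite system of polynomial equations that an object over
a Koszul complex is extended from a smaller ring, and they move solutions
between rings by Artin approximation. The method applies to $(\ast)$
because $R'$ is quasiisomorphic to a Koszul complex over $Q$. We proceed in
two steps and use their method in the second.

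In the first step we prescribe the equations and build a module, and then a
ring, to match them. The equations we choose come down to extracting a
square root of a given element. When that element is a variable, the root
exists only after a ramified extension. This gives the main result, which is
proved in \pref{thm:main} and \pref{thm:artin}.

\begin{thmA}
  For every field $k$ of characteristic $0$ there is a local $k$-algebra
  $R$, essentially of finite type, and an element $x\in R$ with
  $(0:x)=(x)$, such that the module $M=R/(x)$ satisfies
  \[
    \CI_R M=0 \qquad\text{and}\qquad \uCI_R M=\vpd_R M=\infty .
  \]
  For $k=\CC$ the ring $R$ can be chosen artinian.
\end{thmA}

When the element is a scalar, the root exists after a field extension. The
resulting example, also in \pref{thm:main}, separates the other two
invariants.

\begin{thmB}
  Let $k$ be a field of characteristic $0$ in which some element is not a
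  square. There is a local $k$-algebra $R$, essentially of finite type, and
  a cyclic $R$-module $M$ with $\uCI_R M=0$ and $\vpd_R M=\infty$.
\end{thmB}

Letting the scalar vary along a line settles the localization problem; see
\pref{thm:noloc}.

\begin{thmC}
  For every field $k$ of characteristic $0$ there is a local $k$-algebra
  $R$, essentially of finite type, a cyclic $R$-module $M$, and a prime
  ideal $\p$ with
  \[
    \vpd_R M<\infty \qquad\text{and}\qquad \vpd_{R_\p}M_\p=\infty .
  \]
\end{thmC}

In the second step we start from an arbitrary deformation of $\Rhat$ and
approximate the solution that it provides. The outcome, contained in
\pref{thm:descent} and \pref{thm:loc}, shows that the ring in Theorem~C
cannot be henselian.

\begin{thmD}
  Let $R$ be a henselian quotient of an excellent regular local ring that
  contains $\QQ$, and let $M$ be a finitely generated $R$-module with
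  $\vpd_R M<\infty$. There is then a diagram $(\ast)$ with $R'=R$, and
  $\vpd_{R_\p}M_\p<\infty$ holds for every prime ideal $\p$.
\end{thmD}

The encoding of equations by incidences among linear spaces goes back to
von Staudt. It underlies Mn\"ev's universality theorem \cite{Mn} and Vakil's
work on deformation spaces \cite{Va}. The version used here is proved from
scratch; only the artinian assertion in Theorem~A relies on a universality
theorem, due to Jelisiejew \cite{Je}.

Section~\ref{sec:background} collects facts on deformations and liftings.
The two steps are taken in Sections~\ref{sec:equations} and
\ref{sec:descent}. Theorems A and B are proved in Section~\ref{sec:compare}
and Theorems C and D in Section~\ref{sec:local}. The artinian example is
given in an appendix.

\section{Deformations and liftings}
\label{sec:background}

From now on rings are commutative and noetherian, local rings have residue
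fields of characteristic $0$, and modules are finitely generated. In
particular, every local ring contains $\QQ$.

\begin{pg}\label{dims}\textbf{Homological dimensions.}
  A \emph{deformation} of a local ring $(R,\m,k)$ is a surjection of local
  rings $Q\to R$ whose kernel is generated by a $Q$-regular sequence. A
  \emph{quasi-deformation} $R\to R'\leftarrow Q$ consists of a flat local
  homomorphism and a deformation; its \emph{closed fiber} is $R'/\m R'$. For
  a non-zero $R$-module $M$ one sets
  \begin{align*}
    \vpd_R M &= \inf\{\pd_Q \widehat{M} \mid
       Q\to\Rhat \text{ is a deformation}\},\\
    \CI_R M &= \inf\{\pd_Q(R'\otimes_R M)-\pd_Q R' \mid
       R\to R'\leftarrow Q \text{ is a quasi-deformation}\}.
  \end{align*}
  The definition of $\uCI_R M$ is like that of $\CI_R M$, with the closed
  fiber required to be regular. The differences in the second infimum are
  non-negative by the Auslander--Buchsbaum formula. Completing $R'$ and $Q$
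  affects neither the projective dimensions nor regularity of the closed
  fiber.
\end{pg}

\begin{pg}\label{operators}\textbf{Cohomology operators.}
  Let $Q\to R$ be a deformation whose kernel is generated by the regular
  sequence $f_1,\dots,f_m$. Lift the differentials in a minimal free
  resolution of an $R$-module $M$ to matrices $\delta_n$ over $Q$, and write
  \[
    \delta_{n-1}\delta_n=f_1\tau_{1,n}+\dots+f_m\tau_{m,n}.
  \]
  For each $i$ the residues of the matrices $\tau_{i,n}$ over $k$ define an
  operator $\chi_i$ of degree $2$ on $\Ext_R(M,k)$. These operators commute
  and do not depend on the choices \cite[\S1]{Ei}. The dimension $\pd_Q M$
  is finite if and only if $\Ext_R(M,k)$ is finitely generated over
  $k[\chi_1,\dots,\chi_m]$; see \cite{Gu} and \cite[thm.~4.2]{AGP}.
\end{pg}

\begin{pg}\label{lift}\textbf{Koszul extensions.}
  Let $Z$ be a local ring, $\bff=f_1,\dots,f_m$ a regular sequence in its
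  maximal ideal, and set $S=Z/(\bff)$. A \emph{lifting} of an $S$-module $N$
  is a $Z$-module $\wt N$ on which $\bff$ is regular, together with an
  isomorphism $\wt N/\bff\wt N\cong N$; cf.~\cite{ADS}. It exhibits $N$, up
  to quasiisomorphism, as the Koszul extension $K^Z(\bff)\otimes_Z\wt N$.

  As in \cite[\S2]{CSW}, this structure is described by equations. Let $G$
  be a resolution of $N$ by free $S$-modules of finite rank, and lift its
  differentials to matrices $\partial_n$ over $Z$. Consider the system
  \begin{equation}\label{eq:system}
    \Bigl(\partial_n+\sum_{i=1}^m f_iX_{n,i}\Bigr)
    \Bigl(\partial_{n+1}+\sum_{i=1}^m f_iX_{n+1,i}\Bigr)=0
    \qquad\text{for } n\ge1
  \end{equation}
  in the entries of matrices $X_{n,i}$. A solution in $Z$ is a complex $F$
  of free modules with $F/\bff F=G$. Nakayama's lemma and induction on $m$
  show that $F$ is a resolution of $\HH_0(F)$, and that $\HH_0(F)$ is a
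  lifting of $N$.

  Every lifting arises in this way. Indeed, its minimal free resolution
  reduces modulo $\bff$ to the minimal free resolution of $N$, and $G$ is
  the direct sum of the latter and shifts of the complex
  $0\to S\xrightarrow{=}S\to0$.
\end{pg}

\begin{pg}\label{inj}\textbf{Maps between liftings.}
  Let $f$ be a single regular element in the maximal ideal of $Z$, and let
  $\alpha$ be a homomorphism of $Z$-modules on which $f$ is regular. Assume
  that $\alpha$ is injective modulo $f$. If $\alpha(u)=fv$, then $u=fu'$ for
  some $u'$, and so $v=\alpha(u')$. Thus $f$ is regular on the cokernel of
  $\alpha$. Taking $v=0$ and applying Nakayama's lemma, one sees that
  $\alpha$ is injective. In particular, if $\alpha$ is bijective modulo $f$,
  then it is bijective.
\end{pg}

For a field $k$ and a finite list of variables $\bz$ set
\[
  Z=\pows{k}{x,\bz},\qquad S=Z/(x^2),\qquad\text{and}\qquad P=Z/(x).
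\]
We call an $S$-module $N$ \emph{$x$-flat} if it is flat over $k[x]/(x^2)$.
A free resolution of such a module reduces modulo $x$ to a free resolution
of $N/xN$ over $P$.

\begin{lem}\label{lem:lift}
  With the notation above, let $\wt N$ be a lifting to $Z$ of an $S$-module
  $N$.
  \begin{enumerate}
  \item[(a)] Let $0\to N'\to N\to N''\to0$ be an exact sequence of $x$-flat
    modules. If $\Ext^1_P(N'/xN',N''/xN'')=0$, then it is the reduction
    modulo $x^2$ of an exact sequence of liftings
    $0\to\wt N'\to\wt N\to\wt N''\to0$.
  \item[(b)] If $\Ext^1_P(N/xN,P)=0$, then $\Ext^1_Z(\wt N,Z)=0$, and every
    homomorphism $N\to S$ is the reduction of a homomorphism $\wt N\to Z$.
  \end{enumerate}
\end{lem}

\begin{proof}
  (a) Combine minimal free resolutions $G'$ and $G''$ of $N'$ and $N''$ into
  a resolution $G$ of $N$ by the horseshoe lemma. By \pref{lift} the module
  $\wt N$ has a free resolution $F$ with $F/x^2F=G$. Decompose the graded
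  module $F$ as $F'\oplus F''$ accordingly. The differential takes the form
  \[
    \begin{pmatrix} d' & \sigma\\ \varepsilon & d''\end{pmatrix},
  \]
  where $\varepsilon\colon F'\to F''$ is divisible by $x^r$ for some $r\ge2$.
  Since $\varepsilon d'+d''\varepsilon=0$, the residue of $\varepsilon/x^r$
  is a cycle of degree $-1$ in $\Hom_P(G'/xG',G''/xG'')$. By hypothesis it is
  a boundary. Hence there is a map $h\colon F'\to F''$ of degree $0$ with
  $\varepsilon\equiv x^r(d''h-hd')$ modulo $x^{r+1}$. Conjugation by
  $\left(\begin{smallmatrix}1&0\\x^rh&1\end{smallmatrix}\right)$ replaces
  $\varepsilon$ by
  \[
    \varepsilon-x^r(d''h-hd')-x^{2r}h\sigma h ,
  \]
  which is divisible by $x^{r+1}$. As $Z$ is complete, iteration produces an
  automorphism of the graded module $F$, congruent to the identity modulo
  $x^2$, after which $\varepsilon=0$. Now $F'$ is a subcomplex with quotient
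  $F''$. By \pref{lift} these complexes resolve liftings of $N'$ and $N''$,
  and the homology sequence is the desired one.

  (b) The module $\Ext^1_Z(\wt N,Z)/x\Ext^1_Z(\wt N,Z)$ embeds into
  $\Ext^1_Z(\wt N,P)$, which is isomorphic to $\Ext^1_P(N/xN,P)=0$. Thus
  $\Ext^1_Z(\wt N,Z)=0$ by Nakayama's lemma. For the last assertion apply
  $\Hom_Z(\wt N,-)$ to $0\to Z\xrightarrow{x^2}Z\to S\to0$.
\end{proof}

\section{Liftings with prescribed equations}
\label{sec:equations}

We now construct modules for which the system \eqref{eq:system} implies a
given system of binomial equations. It is convenient to record the latter
in a quiver.

\begin{pg}\label{quiver}\textbf{Labelings.}
  Let $\Gamma$ be a finite quiver without oriented cycles, with vertex set
  $\Gamma_0$ and arrow set $\Gamma_1$. An arrow $a$ goes from $a^-$ to $a^+$,
  and paths are written from left to right. A \emph{relation} is a pair
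  $(p,q)$ of distinct paths that have the same initial vertex, the same
  terminal vertex, and no other vertex in common. Fix a finite set of
  relations.

  Given elements $g_a$ of a ring, or square matrices $g_a$, for
  $a\in\Gamma_1$, set $g_p=g_{a_1}\cdots g_{a_r}$ for a path
  $p=a_1\cdots a_r$. A \emph{labeling} in a ring $D$ is a family $g=(g_a)$ of
  elements of $D$ with $g_p=g_q$ for every relation $(p,q)$.
\end{pg}

\begin{lem}\label{lem:main}
  There is a finite list of variables $\bz$ and, for every labeling $g$ in a
  ring $D$, a $D[\bz]$-module $N(g)$ with the following properties.
  \begin{enumerate}
  \item[(a)] The module $N(g)$ is flat over $D$. If a ring homomorphism
    $D\to D'$ takes $g$ to $g'$, then $D'\otimes_D N(g)\cong N(g')$.
  \item[(b)] Let $k$ be a field of characteristic $0$, and set
    $D=k[x]/(x^2)$, $Z=\pows{k}{x,\bz}$, and $S=Z/(x^2)$. If
    $S\otimes_{D[\bz]}N(g)$ has a lifting to $Z$, then there are $3\times3$
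    matrices $B_a$ over $\pows{k}{x}$ that reduce modulo $x^2$ to the scalar
    matrices $g_a1_3$ and satisfy $B_p=B_q$ for every relation $(p,q)$.
  \end{enumerate}
\end{lem}

The proof has six steps and occupies the remainder of this section.

\begin{pg}\label{s1}\textbf{Linear forms.}
  Let $\Theta$ be a set with one element $[a]$ for each arrow $a$ and one
  element $[\rho]$ for each relation $\rho$. For each $\omega$ in the
  disjoint union $\Omega=\Gamma_0\sqcup\Gamma_1\sqcup\Theta$ let $z_\omega$
  be a column of three variables; these variables make up $\bz$. For each
  arrow $a$ set
  \[
    \ell_a=z_a+z_{a^-}-g_az_{a^+}.
  \]
  Let $\cH$ be the set of all the columns $z_\omega$ and $\ell_a$. For
  $h\in\cH$ let $I_h\subset D[\bz]$ be the ideal generated by the three
  entries of $h$. For an arrow $a$ and a relation $\rho=(p,q)$ set
  \begin{align*}
    \cH_{[a]}&=\{z_{[a]},\,z_a,\,z_{a^-},\,z_{a^+},\,\ell_a\},\\
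    \cH_{[\rho]}&=\{z_{[\rho]}\}\cup
       \{z_a,\,\ell_a\mid a\text{ is an arrow of $p$ or $q$}\}.
  \end{align*}
  Call $\ell_a$ the \emph{last} member of $\cH_{[a]}$, and call $\ell_b$ the
  last member of $\cH_{[\rho]}$, where $b$ is the first arrow of $q$. For
  $\theta\in\Theta$ let $\cH^\circ_\theta$ be $\cH_\theta$ without its last
  member, and set $J_\theta=\sum_{h\in\cH_\theta}I_h$.

  We claim that
  \begin{equation}\label{eq:J}
    J_\theta=\sum_{h\in\cH^\circ_\theta}I_h .
  \end{equation}
  For $\theta=[a]$ this is clear. A path $p=a_1\cdots a_r$ from $i$ to $j$
  gives a telescoping sum
  \[
    \sum_{s=1}^r g_{a_1}\cdots g_{a_{s-1}}(\ell_{a_s}-z_{a_s})=z_i-g_pz_j .
  \]
  For a relation $(p,q)$ the two sums are equal, and this expresses $\ell_b$
  in terms of the other members of $\cH_{[\rho]}$.

  The entries of the members of $\cH^\circ_\theta$ are part of a system of
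  coordinates on $D[\bz]$. For $\theta=[a]$ this is again clear. For
  $\theta=[\rho]$ the arrows $a\ne b$ of $p$ and $q$ start at distinct
  vertices, so replacing each $z_{a^-}$ by $\ell_a$ is a unitriangular change
  of coordinates. Thus $D[\bz]/J_\theta$ is a polynomial ring over $D$, and
  so is each $D[\bz]/I_h$.
\end{pg}

\begin{pg}\label{s2}\textbf{The module $N(g)$.}
  Define $N(g)$ as the kernel of the surjection
  \[
    \bigoplus_{h\in\cH}D[\bz]/I_h\;\oplus\;
    \bigoplus_{\theta\in\Theta}D[\bz]
    \longrightarrow\bigoplus_{\theta\in\Theta}D[\bz]/J_\theta,
    \qquad
    (\alpha,\beta)\longmapsto
    \Bigl(\beta_\theta-\sum_{h\in\cH_\theta}\alpha_h\Bigr)_\theta .
  \]
  The source and target are flat over $D$, and the map is compatible with
  base change. This proves part (a) of the lemma.

  From here on assume the hypotheses of part (b). Set $P=Z/(x)$ and
  $N=S\otimes_{D[\bz]}N(g)$, and let $\wt N$ be a lifting of $N$. Projection
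  onto $\alpha$ gives an exact sequence of $x$-flat modules
  \begin{equation}\label{eq:UNA}
    0\to U\to N\to A\to 0,\quad\text{where}\quad
    U=\bigoplus_\theta J_\theta S\quad\text{and}\quad
    A=\bigoplus_h S/I_hS .
  \end{equation}
  By flatness of $S/J_\theta S$, the reduction of $J_\theta S$ modulo $x$ is
  the ideal $J_\theta P$.
\end{pg}

\begin{pg}\label{s3}\textbf{Vanishing of cohomology.}
  In this step $I_h$ and $J_\theta$ stand for the ideals they generate in
  $P$. Each of them, and also the zero ideal, is generated by a space of
  linear forms $W\otimes_k k^3$ with $W\subseteq k^\Omega$. If $I$ and $J$ are
  two ideals of this form and $I\not\subseteq J$, then $I$ contains a
  $P/J$-regular sequence of length $3$, so $\Ext^i_P(P/I,P/J)=0$ for $i\le2$.

  One has $I_h\not\subseteq I_{h'}$ for $h\ne h'$, because the column
  $\ell_a$ involves both $z_a$ and $z_{a^-}$ with coefficient $1$. One has
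  $J_\theta\not\subseteq J_{\theta'}$ for $\theta\ne\theta'$, because
  $z_\theta$ occurs in no member of $\cH_{\theta'}$. Finally,
  $J_\theta\not\subseteq I_h$ holds as $J_\theta$ has larger height.
  Therefore, the following modules vanish for $h\neq h'$ and
  $\theta\neq\theta'$:
  \begin{equation}\label{eq:van}
    \begin{gathered}
      \Ext^1_P(P/I_h,P/I_{h'}),\qquad \Ext^1_P(P/I_h,P),\\
      \Ext^1_P(J_\theta,P/I_h),\qquad \Ext^1_P(J_\theta,P),\qquad
      \Ext^1_P(J_\theta,J_{\theta'}).
    \end{gathered}
  \end{equation}
  For the second row use
  $\Ext^1_P(J_\theta,-)\cong\Ext^2_P(P/J_\theta,-)$. The last module is then
  the middle term of an exact sequence whose outer terms are
  $\Ext^1_P(P/J_\theta,P/J_{\theta'})$ and $\Ext^2_P(P/J_\theta,P)$.
\end{pg}

\begin{pg}\label{s4}\textbf{Lifting the ideals.}
  By \eqref{eq:van} and Lemma~\pref{lem:lift}(a), the sequence
  \eqref{eq:UNA} is the reduction of an exact sequence of liftings
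  \[
    0\to\wt U\to\wt N\to\wt A\to0 .
  \]
  The same lemma lifts each summand $S/I_hS$ of $A$ to a submodule $\wt A_h$
  of $\wt A$, and each summand $J_\theta S$ of $U$ to a submodule
  $\wt U_\theta$ of $\wt U$. By \pref{inj} one has
  $\wt A=\bigoplus_h\wt A_h$ and $\wt U=\bigoplus_\theta\wt U_\theta$.

  The module $\wt A_h$ is cyclic by Nakayama's lemma. Choose a generator
  $e_h$ that lifts $1\in S/I_hS$, and let $\wt I_h$ be its annihilator. By
  Lemma~\pref{lem:lift}(b), the inclusion $J_\theta S\to S$ lifts to a map
  $\iota_\theta\colon\wt U_\theta\to Z$; let $\wt J_\theta$ be its image. The
  ideals $\wt I_h$ and $\wt J_\theta$ map onto $I_hS$ and $J_\theta S$. The
  element $x^2$ is regular on $Z/\wt I_h$ and, by \pref{inj}, on
  $Z/\wt J_\theta$. Hence each of these ideals meets $x^2Z$ in its own
  multiple by $x^2$. By Nakayama's lemma, it is generated by any of its
  subsets that generates its image in $S$. In particular, $\wt I_h$ is
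  generated by the entries of a column $\wt h$ that reduces to $h$ modulo
  $x^2$.
\end{pg}

\begin{pg}\label{s5}\textbf{Lifting the inclusions.}
  Fix $\theta$, and consider the map $\wt U\to Z$ that is $\iota_\theta$ on
  $\wt U_\theta$ and zero on the other summands. It extends to a map
  $\pi\colon\wt N\to Z$, since $\Ext^1_Z(\wt A,Z)=0$ by \eqref{eq:van} and
  Lemma~\pref{lem:lift}(b). The reduction of $\pi$ agrees on $U$ with the
  projection $(\alpha,\beta)\mapsto\beta_\theta$. As $\Hom_S(A,S)=0$, they
  agree on $N$.

  Let $h\in\cH_\theta$, and choose $n\in\wt N$ that maps to $e_h\in\wt A$.
  Its reduction $(\alpha,\beta)$ has $\alpha_h=1$ and $\alpha_{h'}=0$ for
  $h'\ne h$, so $\beta_\theta\equiv1$ modulo $J_\theta S$. Thus $\pi(n)$ is a
  unit. Since $\wt I_hn\subseteq\wt U$, it follows that
  \[
    \wt I_h=\pi(\wt I_hn)\subseteq\pi(\wt U)=\wt J_\theta .
  \]
  By \eqref{eq:J} and \pref{s4}, the ideals $\wt I_h$ with
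  $h\in\cH^\circ_\theta$ already generate $\wt J_\theta$. Consequently, if
  $\ell$ is the last member of $\cH_\theta$, then
  \begin{equation}\label{eq:incl}
    \wt I_\ell\subseteq\sum_{h\in\cH^\circ_\theta}\wt I_h .
  \end{equation}
\end{pg}

\begin{pg}\label{s6}\textbf{The matrices $B_a$.}
  The substitution $z_\omega\mapsto\wt z_\omega$ is a
  $\pows{k}{x}$-automorphism of $Z$ that is the identity modulo $x^2$. We may
  therefore assume that $\wt z_\omega=z_\omega$ for all $\omega\in\Omega$. By
  \eqref{eq:incl} for $\theta=[a]$, the entries of $\wt\ell_a$ lie in the
  ideal generated by the entries of $z_{[a]}$, $z_a$, $z_{a^-}$, and
  $z_{a^+}$.

  Let $L$ be the quotient of the ideal $(\bz)$ by $(\bz)^2$ and the entries
  of the columns $z_\omega$ with $\omega\notin\Gamma_0$. It is a free
  $\pows{k}{x}$-module on the entries of the columns $z_i$ with
  $i\in\Gamma_0$. The image of $\wt\ell_a$ in $L^3$ has the form
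  \[
    V_a(z_{a^-}-B_az_{a^+}),
  \]
  where $V_a$ and $B_a$ are $3\times3$ matrices over $\pows{k}{x}$ that
  reduce to $1_3$ and $g_a1_3$ modulo $x^2$. In particular, $V_a$ is
  invertible.

  Let $\rho=(p,q)$ be a relation with terminal vertex $j$, and let $b$ be the
  first arrow of $q$. By \eqref{eq:incl} for $\theta=[\rho]$, the entries of
  $z_{b^-}-B_bz_{b^+}$ are $\pows{k}{x}$-linear combinations of the entries
  of the columns $z_{a^-}-B_az_{a^+}$, where $a\ne b$ runs over the arrows of
  $p$ and $q$. Modulo the latter entries one has $z_{b^-}=B_pz_j$ and
  $B_bz_{b^+}=B_qz_j$. The entries of $z_j$ remain linearly independent in
  this quotient, because the columns that are factored out merely eliminate
  $z_i$ for the vertices $i\ne j$ of $p$ and $q$. Hence $B_p=B_q$, and
  Lemma~\pref{lem:main} is proved.\qed
\end{pg}

\section{Descent of deformations}
\label{sec:descent}

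This section has two descent results. The first one passes from the
completion to the henselization, and the second one passes along a flat map
with regular closed fiber.

\begin{pg}\label{approx}\textbf{Artin approximation.}
  Let $T$ be an excellent local ring. Its henselization $T^h$ is excellent
  \cite[cor.~18.7.6]{EGA}, and it is the filtered union of the pointed
  \'etale neighborhoods of $T$. By Popescu's theorem \cite[thm.~1.3]{Po},
  every solution in $\widehat T$ of a finite system of polynomial equations
  over $T$ is congruent modulo the maximal ideal to a solution in $T^h$. The
  latter lies in some pointed \'etale neighborhood.
\end{pg}

\begin{thm}\label{thm:descent}
  Let $R$ be a quotient of an excellent regular local ring, and let $M$ be an
  $R$-module with $\vpd_R M<\infty$.
  \begin{enumerate}
  \item[(a)] There is a deformation $Q'\to R^h$ with
    $\pd_{Q'}(R^h\otimes_R M)<\infty$.
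  \item[(b)] There is a pointed \'etale neighborhood $R\to R'$ and a
    deformation $Q'\to R'$ with $\pd_{Q'}(R'\otimes_R M)<\infty$.
  \end{enumerate}
\end{thm}

\begin{proof}
  Write $R=P/I$ with $(P,\n,k)$ regular and excellent. Let $Q\to\Rhat$ be a
  deformation with $Q$ complete and $\pd_Q\widehat M<\infty$, and let
  $f_1,\dots,f_m$ be a regular sequence that generates its kernel. The ring
  $\Phat$ is a power series ring over $k$, and $k$ is formally smooth over
  $\QQ$ by \cite[thm.~26.9]{Ma}. Hence $\Phat\to\Rhat$ lifts to a local
  homomorphism $\Phat\to Q$. Extend it to a surjection
  $\pows{\Phat}{\bt}\to Q$, where $\bt=t_1,\dots,t_m$, by sending $t_i$ to
  $f_i$. This makes $Q$ a lifting to $\pows{\Phat}{\bt}$ of the
  $\Phat$-module $\Rhat$.

  Let $G$ be the minimal free resolution of $R$ over $P$. With $\bt$ in the
  role of $\bff$, the system \eqref{eq:system} for $G$ is finite and has
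  coefficients in $P[\bt]$. The lifting $Q$ provides a solution $X$ in
  $\pows{\Phat}{\bt}$. Write $\partial_1=(g_1,\dots,g_s)$, and let $\xi_{ij}$
  be the $j$th entry of the row $X_{1,i}$. Then $Q$ is defined by the
  elements $g_j+\sum_i t_i\xi_{ij}$.

  By \pref{approx} there is a solution $X'$ in a ring $Z$, congruent to $X$
  modulo the maximal ideal, where $Z$ can be taken to be either the
  henselization or a suitable pointed \'etale neighborhood of
  $P[\bt]_{(\n,\bt)}$. Correspondingly, $R'=Z/(I,\bt)Z$ is the henselization
  or a pointed \'etale neighborhood of $R$. Let $Q'$ be the quotient of $Z$
  by the elements $g_j+\sum_i t_i\xi'_{ij}$, where $\xi'_{ij}$ is the $j$th
  entry of $X'_{1,i}$. By \pref{lift} the sequence $\bt$ is $Q'$-regular with
  $Q'/(\bt)\cong R'$.

  It remains to compare projective dimensions. Lift the differentials in a
  minimal free resolution of $M$ over $R$ to matrices $\delta_n$ over $P$,
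  and write $\delta_{n-1}\delta_n=\sum_j g_jA_{j,n}$. Over $Q$ one has
  \[
    \delta_{n-1}\delta_n=\sum_i t_i\Bigl(-\sum_j\xi_{ij}A_{j,n}\Bigr),
  \]
  and over $Q'$ the same formula holds with $\xi'_{ij}$ in place of
  $\xi_{ij}$. These elements have the same residues in $k$. Therefore the two
  deformations define the same operators on the vector space
  \[
    \Ext_{\Rhat}(\widehat M,k)\cong\Ext_R(M,k)\cong\Ext_{R'}(R'\otimes_RM,k).
  \]
  Now \pref{operators} yields $\pd_{Q'}(R'\otimes_R M)<\infty$.
\end{proof}

Let $(R,\m,k)$ be a local algebra, essentially of finite type, over its
residue field. For a field extension $k\subseteq k'$ we write $R_{k'}$ for
the completion of $k'\otimes_kR$ at the maximal ideal $k'\otimes_k\m$. It is
flat over $R$ with closed fiber $k'$.

\begin{lem}\label{lem:regular}
  Let $R$ be as above, and let $x\in\m$ satisfy $(0:x)=(x)$. Assume that
  $R\to R'\leftarrow Q$ is a quasi-deformation with regular closed fiber and
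  with $\pd_Q(R'/xR')<\infty$. Let $k'$ be the residue field of $R'$. There
  is a complete local $\pows{k'}{x}$-algebra $T$, on which $x$ is regular,
  and an isomorphism of $\pows{k'}{x}$-algebras $T/x^2T\cong R_{k'}$.
\end{lem}

\begin{proof}
  We may assume that $R'$ and $Q$ are complete. Let $f_1,\dots,f_m$ be a
  regular sequence that generates the kernel of $Q\to R'$. Lift $x$ to
  $y\in Q$, and write $y^2=\sum_i c_if_i$. By flatness, the minimal free
  resolution of $R'/xR'$ is
  \[
    \cdots\xrightarrow{\,x\,}R'\xrightarrow{\,x\,}R'\xrightarrow{\,x\,}R'\to0 .
  \]
  Thus $\Ext_{R'}(R'/xR',k')$ has infinite rank, and the operator $\chi_i$ is
  given by the residue of $c_i$. By \pref{operators} some $c_i$, say $c_m$,
  is a unit. Hence $y$ is regular on $T'=Q/(f_1,\dots,f_{m-1})$, and
  $T'/y^2T'\cong R'$.

  Lift a regular system of parameters of $R'/\m R'$ to a sequence $\bt$ in
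  $T'$. By \cite[cor.\ to thm.~22.5]{Ma} it is $R'$-regular, and
  $R''=R'/\bt R'$ is flat over $R$ with closed fiber $k'$. The sequence
  $y^2,\bt$ is $T'$-regular, so $y$ is regular on $T=T'/\bt T'$, and
  $T/y^2T\cong R''$.

  The ring $R''$ has a coefficient field that contains $k$; see
  \cite[thm.~28.3]{Ma}. This gives a surjection $R_{k'}\to R''$ that is
  bijective modulo $\m$. As $R''$ is flat over $R$, the kernel is zero modulo
  $\m$, and hence zero. Finally, the coefficient field of $R''$ lifts to $T$
  by formal smoothness over $\QQ$. Sending $x$ to $y$ then makes $T$ an
  algebra over $\pows{k'}{x}$ with the required properties.
\end{proof}

\section{Applications I: Comparison of dimensions}
\label{sec:compare}

\begin{pg}\label{gamma}\textbf{A quiver for square roots.}
  Let $\Gamma$ be the quiver with vertices $1,\dots,9$ and arrows
  \begin{gather*}
    v_1\colon1\to2,\qquad v_2\colon2\to3,\qquad v_3\colon4\to5,\\
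    u_1\colon1\to4,\qquad u_2\colon2\to5,\qquad
    u_3\colon2\to4,\qquad u_4\colon3\to5,\\
    1\xrightarrow{\,y_1\,}6\xrightarrow{\,y_2\,}7\xrightarrow{\,y_3\,}8
     \xrightarrow{\,y_4\,}9\xrightarrow{\,y_5\,}3 .
  \end{gather*}
  It has no oriented cycles, and the pairs
  \[
    (v_1u_2,\ u_1v_3),\qquad (v_2u_4,\ u_3v_3),\qquad
    (v_1v_2,\ y_1y_2y_3y_4y_5)
  \]
  are relations in the sense of \pref{quiver}. Let $(C,\m_C)$ be a local
  ring, let $\varphi\in C[x]$, and set $D=C[x]/(x^2)$. A labeling $g$ in $D$
  is defined by
  \[
    g_{v_i}=0,\qquad g_{u_i}=1,\qquad g_{y_1}=\dots=g_{y_4}=x,
    \qquad g_{y_5}=\varphi .
  \]
  Let $R(C,\varphi)$ be the localization of the trivial extension
  $D[\bz]\ltimes N(g)$ at the maximal ideal $(\m_C,x,\bz)\ltimes N(g)$. It is
  flat over $D$ by Lemma~\pref{lem:main}(a), so $(0:x)=(x)$ holds in
  $R(C,\varphi)$.
\end{pg}

The next two results say that deforming $R(C,\varphi)$ in the way that
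$R(C,\varphi)/(x)$ requires amounts to extracting a square root of $\varphi$.

\begin{prp}\label{prp:exist}
  Set $R=R(C,\varphi)$ and $M=R/(x)$. Let $E$ be a flat $C[x]$-algebra in
  which $\varphi$ is a square, and let $\n$ be a prime ideal of $E$ lying
  over $(\m_C,x)$. There is a quasi-deformation $R\to R'\leftarrow Q$ with
  closed fiber $E_\n/(\m_C,x)E_\n$ and
  \[
    \pd_QR'=1=\pd_Q(R'\otimes_RM).
  \]
\end{prp}

\begin{proof}
  Let $\varphi=w^2$ with $w\in E$. A labeling $\wt g$ in $E$ is defined by
  \[
    \wt g_{v_i}=x^2w,\qquad \wt g_{u_i}=1,\qquad
    \wt g_{y_1}=\dots=\wt g_{y_4}=x,\qquad \wt g_{y_5}=\varphi .
  \]
  The labelings $g$ and $\wt g$ have the same image in $E/x^2E$. Let $Q$ be
  the localization of $E[\bz]\ltimes N(\wt g)$ at the prime ideal
  $(\n,\bz)\ltimes N(\wt g)$. By Lemma~\pref{lem:main}(a) the ring $Q$ is
  flat over $E$, so $x$ is $Q$-regular, and $R'=Q/x^2Q$ is a localization of
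  $E\otimes_{C[x]}(D[\bz]\ltimes N(g))$. Thus $R\to R'$ is flat and local
  with the stated closed fiber, and $R'\otimes_RM\cong Q/xQ$.
\end{proof}

\begin{prp}\label{prp:obstruct}
  Let $k$ be a field of characteristic $0$, and let $\varphi\in k[x]$ be a
  polynomial not divisible by $x^2$. Set $R=R(k,\varphi)$ and $M=R/(x)$. Let
  $R\to R'\leftarrow Q$ be a quasi-deformation with regular closed fiber and
  with $\pd_Q(R'\otimes_RM)<\infty$, and let $k'$ be the residue field of
  $R'$. Then $\varphi$ is a square in $\pows{k'}{x}$.
\end{prp}

\begin{proof}
  Set $Z=\pows{k'}{x,\bz}$, $S=Z/(x^2)$, and $N=S\otimes_{D[\bz]}N(g)$, so
  that $R_{k'}=S\ltimes N$. Let $T$ be the ring provided by
  Lemma~\pref{lem:regular}. Lifting the variables $\bz$ to $T$ gives a
  homomorphism of $\pows{k'}{x}$-algebras $Z\to T$, which reduces modulo
  $x^2$ to the inclusion $S\to S\ltimes N$. As $T$ is complete, it is a
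  finitely generated $Z$-module. By \pref{inj} the cokernel of $Z\to T$ is a
  lifting of $N$.

  Lemma~\pref{lem:main}, applied over $k'$, now yields matrices $B_a$ over
  $\pows{k'}{x}$. Set $d(a)=\det B_a$, and write $r\sim s$ if $r$ is the
  product of $s$ and a power series with constant term $1$. The congruences
  $B_a\equiv g_a1_3$ modulo $x^2$ give
  \[
    d(u_i)\sim1,\qquad d(y_1)\sim\dots\sim d(y_4)\sim x^3,
    \qquad d(y_5)\sim\varphi^3 ;
  \]
  for the last one note that $x^2\in x\varphi\pows{k'}{x}$. The first two
  relations imply $d(v_1)\sim d(v_3)\sim d(v_2)$, and then the third one
  gives
  \[
    d(v_3)^2\sim x^{12}\varphi^3 .
  \]
  Power series with constant term $1$ are squares. Hence $\varphi$ is a
  square in the fraction field of $\pows{k'}{x}$, and therefore in
  $\pows{k'}{x}$.
\end{proof}

Theorem~B and the first assertion of Theorem~A are contained in the next
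result.

\begin{thm}\label{thm:main}
  Let $k$ be a field of characteristic $0$.
  \begin{enumerate}
  \item[(a)] For $R=R(k,x)$ and $M=R/(x)$ one has
    \[
      \CI_RM=0\qquad\text{and}\qquad\uCI_RM=\vpd_RM=\infty .
    \]
  \item[(b)] Let $c\in k$ be a non-square. For $R=R(k,c)$ and $M=R/(x)$ one
    has
    \[
      \CI_RM=\uCI_RM=0\qquad\text{and}\qquad\vpd_RM=\infty .
    \]
  \end{enumerate}
\end{thm}

\begin{proof}
  (a) Proposition~\pref{prp:exist}, applied to $E=k[w]$ with $x=w^2$, gives
  $\CI_RM=0$. The element $x$ is not a square in $\pows{k'}{x}$ for any field
  $k'$, so $\uCI_RM=\infty$ by Proposition~\pref{prp:obstruct}. It follows
  that $\vpd_RM=\infty$.

  (b) Proposition~\pref{prp:exist}, applied to $E=k(\sqrt c\,)[x]$, gives a
  quasi-deformation whose closed fiber is a field. Thus $\uCI_RM=0=\CI_RM$.
  If $\vpd_RM$ were finite, then Proposition~\pref{prp:obstruct} with
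  $R'=\Rhat$ would make $c$ a square in $\pows{k}{x}$, and hence in $k$.
\end{proof}

\begin{rmk}
  In part (a) the extension $R\to R'$ is free of rank $2$ with closed fiber
  $k[w]/(w^2)$. Thus the example persists if the definition of $\vpd$ is
  relaxed to allow arbitrary extensions of the residue field. It does not
  distinguish arbitrary closed fibers from Gorenstein ones, which is the
  condition relevant to the injective variants of complete intersection
  dimension; see \cite{SW} and, for recent results, \cite{DFG}.

  We have not treated positive characteristic, where a deformation of an
  algebra over a field need not contain a field.
\end{rmk}

\section{Applications II: Localization}
\label{sec:local}

Together with Theorem~\pref{thm:descent}(a), the next result proves
Theorem~D.

\begin{thm}\label{thm:loc}
  Let $R$ be a henselian quotient of an excellent regular local ring, and let
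  $M$ be an $R$-module. If $\vpd_RM<\infty$, then $\vpd_{R_\p}M_\p<\infty$
  for every prime ideal $\p$.
\end{thm}

\begin{proof}
  By Theorem~\pref{thm:descent}(a) there is a deformation $Q\to R$ with
  $\pd_QM<\infty$. Let $\q$ be the preimage of $\p$. The completion of
  $Q_\q\to R_\p$ is a deformation of $\widehat{R_\p}$ over which
  $\widehat{M_\p}$ has finite projective dimension.
\end{proof}

The henselian hypothesis cannot be dropped. The following is Theorem~C.

\begin{thm}\label{thm:noloc}
  Let $k$ be a field of characteristic $0$, let $c$ be a variable, and set
  $C=k[c]_{(c-1)}$. Set $R=R(C,c)$ and $M=R/(x)$, and let $\p$ be the kernel
  of the natural surjection $R\to C$. Then
  \[
    \vpd_RM<\infty\qquad\text{and}\qquad\vpd_{R_\p}M_\p=\infty .
  \]
\end{thm}

\begin{proof}
  The element $c$ is a square in $\widehat C=\pows{k}{c-1}$. Apply
  Proposition~\pref{prp:exist} to $E=\widehat C[x]$ and $\n=(c-1,x)$. The
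  resulting flat map $R\to R'$ has closed fiber $k$, so it induces an
  isomorphism of completions. Thus $\widehat Q$ is a deformation of $\Rhat$
  with $\pd_{\widehat Q}\widehat M=1$.

  By Lemma~\pref{lem:main}(a) one has $R_\p\cong R(k(c),c)$. Since $c$ is not
  a square in the field $k(c)$, Theorem~\pref{thm:main}(b) yields
  $\vpd_{R_\p}M_\p=\infty$.
\end{proof}

\appendix
\section*{Appendix. The ring in Theorem A can be chosen artinian}
\stepcounter{section}

Here a theorem on Hilbert schemes takes the place of Lemma~\pref{lem:main}.

\begin{pg}\label{murphy}\textbf{Murphy's law up to retraction.}
  Consider the equivalence relation on pointed schemes of finite type over
  $\ZZ$ that is generated by smooth morphisms preserving the marked points.
  By \cite[thm.~1.3]{Je}, every equivalence class contains a pointed scheme
  $Y$ for which there is an open subscheme $X$ of the Hilbert scheme of
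  points of $\mathbb A^{16}_\ZZ$ and a morphism $X\to Y$ that has a section.
\end{pg}

\begin{thm}\label{thm:artin}
  There is an artinian local $\CC$-algebra $R$ with residue field $\CC$ and
  an element $x\in R$ with $(0:x)=(x)$, such that $M=R/(x)$ satisfies
  $\CI_RM=0$ and $\uCI_RM=\vpd_RM=\infty$.
\end{thm}

\begin{proof}
  Set $D=\CC[x]/(x^2)$. Call a $D$-valued point of a scheme \emph{ramified}
  if it has the following properties.
  \begin{enumerate}
  \item[(i)] Its image under $D\to\CC[w]/(w^4)$, where $x\mapsto w^2$,
    extends to a $\pows{\CC}{w}$-valued point.
  \item[(ii)] For no field extension $k'$ of $\CC$ does its image over
    $k'[x]/(x^2)$ extend to a $\pows{k'}{x}$-valued point.
  \end{enumerate}
  On the spectrum of $\ZZ[u,v]/(v^2-u^5)$, marked at the prime ideal $(u,v)$,
  the point $(x,0)$ is ramified. Indeed, $(w^2,w^5)$ establishes (i), and
  (ii) holds because a power series of order $5$ is not a square.

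  Let $Y'\to Y$ be a smooth morphism of pointed schemes of finite type over
  $\ZZ$. By the infinitesimal lifting property, a $D$-valued point of $Y'$ is
  ramified if and only if its image in $Y$ is. Moreover, every $D$-valued
  point centered at the marked point of $Y$ is the image of one centered at
  the marked point of $Y'$. To see this, extend the embedding into $\CC$ of
  the residue field at the first marked point to the residue field at the
  second, which is possible as both fields are finitely generated over
  $\QQ$, and then use smoothness.

  Hence the scheme $Y$ that \pref{murphy} provides for our curve has a
  ramified point. Its image under the section $Y\to X$ satisfies (i), and the
  retraction $X\to Y$ shows that it satisfies (ii). Thus the Hilbert scheme
  has a ramified point, which is a finite free $D$-algebra $A$ with a list of
  $16$ generators.

  To extend a point of the Hilbert scheme over a complete local base is to
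  lift the algebra to a finite free one, since generators lift to generators
  by Nakayama's lemma. Such a lifting is a product of liftings of the local
  factors. By (ii), some local factor $R$ of $A$ has the property that
  $k'\otimes_\CC R$ does not lift to a finite free $\pows{k'}{x}$-algebra for
  any $k'$; otherwise all the factors would lift over a common extension
  field. The ring $R$ is free over $D$, so $(0:x)=(x)$ holds in $R$.

  By (i) there is a finite free local $\pows{\CC}{w}$-algebra $Q$ such that
  $R'=Q/w^4Q$ is isomorphic to $\CC[w]/(w^4)\otimes_DR$. The map $R\to R'$ is
  flat and $R'\otimes_RM\cong Q/w^2Q$, so $\CI_RM=0$. If $\uCI_RM$ were
  finite, then the ring $T$ from Lemma~\pref{lem:regular} would be a finite
  free $\pows{k'}{x}$-algebra that lifts $k'\otimes_\CC R$. Therefore
  $\uCI_RM=\infty$, and hence $\vpd_RM=\infty$.
\end{proof}

\begin{thebibliography}{99}

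\bibitem{ADS} M.~Auslander, S.~Ding, and \O.~Solberg, \emph{Liftings and weak
  liftings of modules}, J. Algebra \textbf{156} (1993), 273--317.

\bibitem{Av89} L.~L. Avramov, \emph{Modules of finite virtual projective
  dimension}, Invent. Math. \textbf{96} (1989), 71--101.

\bibitem{Av02} L.~L. Avramov, \emph{Homological dimensions and related
  invariants of modules over local rings}, Representations of algebra,
  Vol.~I, Beijing Normal Univ. Press, Beijing, 2002, 1--39.

\bibitem{AGP} L.~L. Avramov, V.~N. Gasharov, and I.~V. Peeva, \emph{Complete
  intersection dimension}, Inst. Hautes \'Etudes Sci. Publ. Math. \textbf{86}
  (1997), 67--114.

\bibitem{AHS} L.~L. Avramov, I.~B. Henriques, and L.~M. \c{S}ega,
  \emph{Quasi-complete intersection homomorphisms}, Pure Appl. Math. Q.
  \textbf{9} (2013), 579--612.

\bibitem{BGP} B.~Briggs, E.~Grifo, and J.~Pollitz, \emph{The embedded
  deformation problem for monomial ideals}, preprint, 2025.

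\bibitem{CSW} L.~W. Christensen and S.~Sather-Wagstaff, \emph{Descent via
  Koszul extensions}, J. Algebra \textbf{322} (2009), 3026--3046.

\bibitem{DFG} S.~Dey, L.~Ferraro, and M.~Gheibi, \emph{Complete intersection
  and quasi-homological dimensions}, preprint, 2026, arXiv:2609.26686.

\bibitem{Ei} D.~Eisenbud, \emph{Homological algebra on a complete
  intersection, with an application to group representations}, Trans. Amer.
  Math. Soc. \textbf{260} (1980), 35--64.

\bibitem{EGA} A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie
  alg\'ebrique IV, quatri\`eme partie}, Inst. Hautes \'Etudes Sci. Publ. Math.
  \textbf{32} (1967).

\bibitem{Gu} T.~H. Gulliksen, \emph{A change of ring theorem with applications
  to Poincar\'e series and intersection multiplicity}, Math. Scand.
  \textbf{34} (1974), 167--183.

\bibitem{Je} J.~Jelisiejew, \emph{Pathologies on the Hilbert scheme of
  points}, Invent. Math. \textbf{220} (2020), 581--610.

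\bibitem{Ma} H.~Matsumura, \emph{Commutative ring theory}, Cambridge Stud.
  Adv. Math., vol.~8, Cambridge Univ. Press, Cambridge, 1986.

\bibitem{Mn} N.~E. Mn\"ev, \emph{The universality theorems on the
  classification problem of configuration varieties and convex polytopes
  varieties}, Topology and geometry---Rohlin Seminar, Lecture Notes in Math.,
  vol.~1346, Springer, Berlin, 1988, 527--543.

\bibitem{Po} D.~Popescu, \emph{General N\'eron desingularization and
  approximation}, Nagoya Math. J. \textbf{104} (1986), 85--115.

\bibitem{SW} S.~Sather-Wagstaff, \emph{Complete intersection dimensions and
  Foxby classes}, J. Pure Appl. Algebra \textbf{212} (2008), 2594--2611.

\bibitem{Ta} R.~Takahashi, \emph{Upper complete intersection dimension
  relative to a local homomorphism}, Tokyo J. Math. \textbf{27} (2004),
  209--219.

\bibitem{Va} R.~Vakil, \emph{Murphy's law in algebraic geometry: badly-behaved
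  deformation spaces}, Invent. Math. \textbf{164} (2006), 569--590.

\bibitem{Ve} O.~Veliche, \emph{Construction of modules with finite homological
  dimensions}, J. Algebra \textbf{250} (2002), 427--449.

\end{thebibliography}

\end{document}
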